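\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wild}{\mathbb{L}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\nice}{\operatorname{nice}}
\newcommand{\e}{\mathbf{e}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\newtheorem{question}[mydef]{Question}
\newtheorem{construction}[mydef]{Construction}
\theoremstyle{plain}
\newtheorem*{nothm}{Theorem}
\newtheorem*{nothma}{Theorem A}
\newtheorem*{nothmb}{Theorem B}
\newtheorem*{nothmc}{Theorem C}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}

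\begin{document}

\title[A converse to the counting formula]{Free groups, $\FF_1$-representations, and a converse to the counting formula for quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\FF_1$-representation of a quiver is called nice if the Euler characteristics of its complex quiver Grassmannians count its subrepresentations. Jun and Sistko studied a sufficient condition for this, finite nice length, and classified the representations satisfying it over quivers with at most one cycle. We give the classification over every quiver, in terms of the fundamental group of the coefficient quiver. We then prove a converse to the counting formula: a nilpotent indecomposable representation has finite nice length if and only if it stays nice however trees are attached to, or removed from, its coefficient quiver. This holds over every acyclic quiver and every strongly connected quiver, and over an arbitrary quiver once a loop is added to certain oriented cycles. Examples show that neither the trees nor nilpotency can be omitted.
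\end{abstract}

\maketitle

\section{Introduction}

A guiding principle of geometry over $\FF_1$, the ``field with one element'', says that the Euler characteristic of a complex variety should be the number of points of an $\FF_1$-model; see \cite[Section 4]{Lor}. The basic instance is the Grassmannian of $k$-planes in $\CC^n$, whose Euler characteristic is the number of coordinate $k$-planes. Quiver Grassmannians, which parametrize the subrepresentations of a quiver representation, are a severe test of the principle, since every projective variety occurs among them \cite{Rei}.

Szczesny \cite{Szc} defined representations of a quiver $Q$ over $\FF_1$. By work of Jun and Sistko \cite{JS}, such a representation $M$ amounts to a \emph{winding}, that is, a locally injective quiver map $c:\Gamma\to Q$. One calls $\Gamma$ the \emph{coefficient quiver} of $M$. Its vertices form a basis of a complex representation $M_\CC$, and $M$ is called \emph{nice} if
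\begin{equation}\label{eq:count}
\chi\big(\Gr_\e(M_\CC)\big)=|\{M'\le M\mid \mathbf{dim}\,M'=\e\}|
\end{equation}
for all dimension vectors $\e$. Cerulli Irelli \cite{CI} and Haupt \cite{Hau} proved formulas of this kind by means of torus actions coming from gradings of $\Gamma$. Jun and Sistko say that $M$ has \emph{finite nice length}, written $\nice(M)<\infty$, if a suitable sequence of gradings separates the vertices of $\Gamma$. Building on \cite{CI,Hau}, they obtained the following.

\begin{nothm}[{\cite[Proposition 5.2 and Theorem E]{JS}}]
If $\nice(M)<\infty$, then $M$ is nice. If $\Gamma$ is a tree, then $\nice(M)<\infty$. If $\Gamma$ is of type $\tilde{\mathbb A}$, then $\nice(M)<\infty$ exactly when the closed walk $c(\Gamma)$ is not a proper power.
\end{nothm}

They deduced a classification of the representations of finite nice length when $Q$ is a pseudotree (a connected quiver with first Betti number at most one), and gave sufficient conditions for other quivers. Further examples were constructed by Jun, Kim and Sistko \cite{JKS}. Kleinau \cite{Kle} found a necessary condition: indecomposables of finite nice length are absolutely indecomposable. The gradings have also been applied to quiver matroids \cite{JLV} and recast in terms of equivariant modules \cite{Rio}. To our knowledge, the following questions, which go back to the introduction of \cite{JS}, have remained open.

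\begin{question}\label{q:main}
Which $\FF_1$-representations of an arbitrary quiver have finite nice length? To what extent is finite nice length necessary for \eqref{eq:count}?
\end{question}

If $M$ is indecomposable, then $c$ embeds $H=\pi_1(\Gamma)$ in the free group $F=\pi_1(Q)$. In Section \ref{s:gradings} we answer the first question in terms of this subgroup.

\begin{nothma}[Proposition \ref{p:closure} and Theorem \ref{t:class}]
For an indecomposable $\FF_1$-representation $M$ of any quiver, the following are equivalent.
\begin{enumerate}
\item $\nice(M)<\infty$.
\item There is no subgroup $K$ with $H\subsetneq K\le F$ for which $H_1(H,\QQ)\to H_1(K,\QQ)$ is onto.
\item $H$ is closed in the pro-$p$ topology of $F$ for every prime $p$.
\end{enumerate}
These conditions can be tested in polynomial time, and they imply $\nice(M)<\dim M$.
\end{nothma}

The statements on trees and on type $\tilde{\mathbb A}$ are the cases where $H$ has rank $0$ and $1$. The proof identifies the point at which the iteration of \cite[Section 4]{JS} stops. That iteration turns out to be a rational version of the algorithm of Margolis, Sapir and Weil \cite{MSW} for pro-$p$ closures.

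Our main result concerns the second question. A single representation can be nice without having finite nice length (Example \ref{ex:accident}). We show that, for nilpotent representations, this is an accident which can be destroyed without changing $H$. The \emph{core} of $M$ is the winding that remains when vertices of valency at most one are repeatedly deleted from $\Gamma$. A \emph{final cycle} of $Q$ is a strongly connected component which consists of a single oriented cycle, and from which no path leads to another oriented cycle. \emph{Initial cycles} are defined dually.

\begin{nothmb}[Theorem \ref{t:main}]
Let $M$ be an indecomposable nilpotent $\FF_1$-representation of a quiver $Q$. Let $Q'$ be obtained from $Q$ by adding a loop at one vertex of each final cycle. Then the following are equivalent.
\begin{enumerate}
\item $\nice(M)<\infty$.
\item Every indecomposable $\FF_1$-representation of $Q'$ with the same core as $M$ is nice.
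\end{enumerate}
One may replace $Q'$ by $Q$ if $Q$ has no initial cycle, or if $Q$ is a pseudotree.
\end{nothmb}

In particular, no change of quiver is needed if $Q$ is acyclic or strongly connected. The latter case includes the quivers $\wild_n$ with one vertex and $n$ loops. We do not know whether the extra loops can always be avoided (Question \ref{q:open}). Without nilpotency the theorem is false (Example \ref{ex:nonnil}). Theorems A and B together determine which conditions on the fundamental group alone guarantee \eqref{eq:count}.

\begin{nothmc}[Corollary \ref{c:groups}]
Let $H\le F$ be finitely generated free groups. Formula \eqref{eq:count} holds for all connected windings realizing the inclusion $H\le F$ if and only if $H$ is pro-$p$ closed in $F$ for every prime $p$.
\end{nothmc}

The difficulty in Theorem B is that, once the torus actions are exhausted, there is no general method for computing the Euler characteristics. In Section \ref{s:euler} we attach trees in such a way that the smallest subrepresentations which are nonzero at certain sources can be described exactly. They form a variety with positive Euler characteristic and no coordinate point, and inclusion--exclusion then produces a failure of \eqref{eq:count}.

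\section{Preliminaries}

Quivers are finite, apart from covering spaces, and $Q$ is connected. A \emph{path} is directed and is read from left to right. A \emph{walk} may traverse arrows backwards, and is \emph{reduced} if it never backtracks. We write $\chi$ for the Euler characteristic with compact supports. It is additive, invariant under bijective morphisms, and unchanged by passing to the fixed points of a $\CC^\times$-action.

\subsection{Windings and coverings}

A quiver map $c:\Gamma\to Q$ is a \emph{winding} if distinct arrows with a common source, or with a common target, have distinct images. We identify $\FF_1$-representations $M$ with windings \cite[Proposition 3.7]{JS}. Then $M$ is indecomposable if and only if $\Gamma$ is connected, and nilpotent if and only if $\Gamma$ has no oriented cycle. Its subrepresentations are the successor-closed sets of vertices.

The representation $M_\CC$ has basis $\Gamma_0$. For $x\in\Gamma_0$ and a path $p$ in $Q$, the vector $x\cdot p$ is the endpoint of the lift of $p$ starting at $x$, and is $0$ if there is no such lift. We view vectors as functions on $\Gamma_0$. A subrepresentation of $M_\CC$ is \emph{coordinate} if it is spanned by vertices. We put
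\[
\chi_d(M)=\sum_{|\e|=d}\chi\big(\Gr_\e(M_\CC)\big),\qquad \nu_d(M)=|\{M'\le M\mid \dim M'=d\}|.
\]

Windings are the immersions of Stallings \cite{Sta}, and we use the following standard facts. If $\Gamma$ is connected, then $\pi_1(\Gamma)\to\pi_1(Q)$ is injective. Moreover $\Gamma$ embeds in the covering $\widehat\Gamma\to Q$ attached to this subgroup, and $\widehat\Gamma$ is obtained from $\Gamma$ by attaching trees. Hence a connected subquiver $Y$ with $\Gamma\subseteq Y\subseteq\widehat\Gamma$ is full, and a reduced walk which leaves $Y$ never returns. Two connected windings \emph{have the same core} if their cores are isomorphic over $Q$. Equivalently, their fundamental groups are conjugate in $\pi_1(Q)$.

\subsection{Nice sequences}

\begin{mydef}[\cite{Hau,JS}]
A \emph{nice sequence} for $c:\Gamma\to Q$ is a sequence of functions $\partial_0,\partial_1,\ldots:\Gamma_0\to\ZZ$ such that, for each $i$, the increment $\partial_i(t(\beta))-\partial_i(s(\beta))$ along an arrow $\beta$ depends only on $c(\beta)$ and on the values of $\partial_0,\dots,\partial_{i-1}$ at $s(\beta)$ and $t(\beta)$. The \emph{nice length} $\nice(M)$ is the least $n$ such that $(\partial_0,\dots,\partial_n)$ is injective for some nice sequence, and is $\infty$ if there is no such $n$.
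\end{mydef}

Induction on $n$ gives the following observation, for arrows $\beta,\beta'$ with $c(\beta)=c(\beta')$:
\begin{equation}\label{eq:ends}
\partial_0,\dots,\partial_n\text{ agree at }s(\beta),s(\beta')\iff\partial_0,\dots,\partial_n\text{ agree at }t(\beta),t(\beta').
\end{equation}

Suppose that $c$ factors as a composite of windings $\Gamma\to B\to Q$. A subrepresentation of $M_\CC$ is \emph{$B$-graded} if it is spanned by vectors each supported on one fiber of $\Gamma_0\to B_0$. These are exactly the subrepresentations of the complex representation of $B$ defined by $\Gamma\to B$. The next lemma is a form of Haupt's localization theorem \cite[Theorem 1.1]{Hau}.

\begin{lem}\label{l:loc}
If $B\to Q$ has finite nice length, then $\Gr_\e(M_\CC)$ has the same Euler characteristic as its subvariety of $B$-graded subrepresentations.
\end{lem}
\begin{proof}
Pull back to $\Gamma$ a nice sequence separating the vertices of $B$. Let $X_i\subseteq\Gr_\e(M_\CC)$ consist of the subrepresentations graded by $(\partial_0,\dots,\partial_{i-1})$. Let $\lambda\in\CC^\times$ act by $x\mapsto\lambda^{\partial_i(x)}x$. By \eqref{eq:ends}, an arrow of $Q$ shifts $\partial_i$ by a constant on each homogeneous component for $(\partial_0,\dots,\partial_{i-1})$. So the action preserves $X_i$, and its fixed locus is $X_{i+1}$.
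\end{proof}

Taking $B=\Gamma$ shows that finite nice length implies niceness. Taking $B=Q\sqcup Q$ shows that a direct sum of nice representations is nice.

\section{Gradings and subgroups of free groups}\label{s:gradings}

In this section $M$ is indecomposable, with winding $c:\Gamma\to Q$. We fix a basepoint and write $H=\pi_1(\Gamma)\le F=\pi_1(Q)$.

\begin{mydef}
A \emph{fold} of $c$ is a factorization $\Gamma\xrightarrow{\pi}B\to Q$ into windings, with $\pi$ surjective. It is \emph{proper} if $\pi$ is not an isomorphism, and \emph{dense} if $H_1(\Gamma,\QQ)\to H_1(B,\QQ)$ is onto.
\end{mydef}

Since $c$ is a winding, a proper fold identifies two vertices. A fold is dense if and only if every rational $1$-cochain on $B$ which pulls back to a coboundary is itself a coboundary.

\begin{pro}\label{p:closure}
\leavevmode
\begin{enumerate}
\item Every term of every nice sequence is constant on the fibers of every dense fold.
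\item There is a dense fold $\Gamma\to B\to Q$ such that $B\to Q$ has nice length less than $\dim M$. It can be computed in polynomial time.
\end{enumerate}
\end{pro}
\begin{proof}
(1) Suppose that $\partial_0,\dots,\partial_{i-1}$ are constant on the fibers of a dense fold $\pi$. Then the increment of $\partial_i$ along $\beta$ depends only on $\pi(\beta)$. The increments thus form a cochain on $B$ whose pullback is a coboundary. By density it is the coboundary of some $\delta:B_0\to\QQ$. As $\Gamma$ is connected, $\partial_i-\delta\circ\pi$ is constant.

(2) Let $\partial_0$ be the composite of $c$ with an injection $Q_0\to\ZZ$. Given a nice sequence $\partial_0,\dots,\partial_n$, form a quotient $B^{(n)}$ of $\Gamma$ as follows. Identify vertices at which all the $\partial_i$ agree, and then identify parallel arrows with the same image in $Q$. By \eqref{eq:ends} this is a fold. The $\partial_i$ descend to a nice sequence separating the vertices of $B^{(n)}$.

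If this fold is not dense, there is a cochain on $B^{(n)}$ which is not a coboundary, but whose pullback is the coboundary of a function $\partial_{n+1}$. After scaling, $\partial_{n+1}$ takes integer values. It extends the nice sequence and does not descend to $B^{(n)}$. Hence $B^{(n+1)}$ has more vertices than $B^{(n)}$, and we reach a dense fold for some $n<\dim M$. Each step is a problem of linear algebra involving only the incidence matrices of $\Gamma$ and $B^{(n)}$ and the map between them.
\end{proof}

We call the fold in (2) the \emph{closure} of $c$. It is unique, since by (1) and the construction it identifies exactly those vertices which no nice sequence separates.

\begin{mythm}\label{t:class}
The following are equivalent.
\begin{enumerate}
\item $\nice(M)<\infty$.
\item The winding $c$ has no proper dense fold.
\item There is no subgroup $K$ with $H\subsetneq K\le F$ for which $H_1(H,\QQ)\to H_1(K,\QQ)$ is onto.
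\item $H$ is pro-$p$ closed in $F$ for every prime $p$.
\end{enumerate}
\end{mythm}
\begin{proof}
Proposition \ref{p:closure} gives (1)$\iff$(2).

Given a proper dense fold $\pi:\Gamma\to B$, put $K=\pi_1(B)$. If $K=H$, then the embedding $\Gamma\to\widehat\Gamma=\widehat B$ factors through $\pi$, which is impossible. So (3) fails. Conversely, given $K$ as in (3), lift $c$ to the covering $Q_K$ of $Q$ attached to $K$, and let $B$ be the image of $\Gamma$. The injection $H_1(B,\QQ)\to H_1(Q_K,\QQ)$ is onto, so $B$ contains every cycle of $Q_K$ and $\pi_1(B)=K$. Thus $\Gamma\to B$ is a proper dense fold. This proves (2)$\iff$(3), and shows that any such $K$ is finitely generated.

For (4) we use the following facts from \cite{RZ,MSW}. The pro-$p$ closure of $H$ is finitely generated, and its own pro-$p$ topology is the one induced from $F$. A subgroup of a finitely generated free group $K$ is pro-$p$ dense in $K$ if and only if it maps onto $H_1(K,\FF_p)$. Consequently $H$ fails to be pro-$p$ closed if and only if it maps onto $H_1(K,\FF_p)$ for some finitely generated $K\supsetneq H$. For a given such $K$, this happens for some prime $p$ if and only if $H_1(H,\ZZ)\to H_1(K,\ZZ)$ has finite cokernel. Hence (3)$\iff$(4).
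\end{proof}

\begin{cor}\label{c:core}
Whether $M$ has finite nice length depends only on its core. It has finite nice length if $H=1$. If $H=\langle h\rangle\ne1$, it has finite nice length if and only if $h$ is not a proper power in $F$.
\end{cor}
\begin{proof}
Condition (3) is invariant under conjugation, and a subgroup $K$ as in (3) has rank at most that of $H$.
\end{proof}

\section{Euler characteristics of quiver Grassmannians}\label{s:euler}

\subsection{Configurations of lines}

Let $\pi:Y\to B$ be a surjective winding. For a function $f:Y_0\to\CC$ and an arrow $b$ of $B$, put
\[
f_b^-=\big(f(s(\beta))\big)_{\pi(\beta)=b},\qquad f_b^+=\big(f(t(\beta))\big)_{\pi(\beta)=b}.
\]
Let $X(\pi)\subseteq\prod_{q\in B_0}\mathbb P(\CC^{\pi^{-1}(q)})$ be the variety of classes $[f]$ such that $f_b^-$ and $f_b^+$ are linearly dependent for every $b$. For $\Sigma\subseteq Y_0$, let $X_\Sigma$ be the stratum on which $f$ has support $\Sigma$.

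\begin{lem}\label{l:lines}
We have $\chi(X_\Sigma)\ge0$ for all $\Sigma$. The inequality is strict if $\Sigma$ is the vertex set of a connected component $Y'$ of $Y$ such that $\pi(Y')=B$ and $H_1(Y',\QQ)\to H_1(B,\QQ)$ is onto.
\end{lem}
\begin{proof}
Suppose $X_\Sigma\ne\emptyset$. The supports of $f_b^\pm$ depend only on $\Sigma$. If one of them is empty, then $b$ imposes no condition. Otherwise they coincide, and the condition is that $f(t(\beta))/f(s(\beta))$ be constant on this common support. So $X_\Sigma$ is a closed subgroup of the torus $(\CC^\times)^\Sigma/(\CC^\times)^{B_0}$. Its Euler characteristic is its order if it is finite, and $0$ otherwise.

In the second situation $X_\Sigma$ contains the indicator function of $\Sigma$. For $[f]\in X_\Sigma$, the ratios $f(t(\beta))/f(s(\beta))$ form a $\CC^\times$-valued cochain on $B$ whose pullback to $Y'$ is a coboundary. This defines a homomorphism
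\[
X_\Sigma\to\ker\big(H^1(B,\CC^\times)\to H^1(Y',\CC^\times)\big),
\]
which is injective because $Y'$ is connected. The target is dual to the finite cokernel of $H_1(Y',\ZZ)\to H_1(B,\ZZ)$, so $X_\Sigma$ is finite.
\end{proof}

We first treat the case that generalizes non-primitive windings of type $\tilde{\mathbb A}$.

\begin{pro}\label{p:cover}
Let $M$ be indecomposable. If its closure $\pi:\Gamma\to B$ is a covering of degree greater than one, then $M$ is not nice.
\end{pro}
\begin{proof}
We regard sets of vertices as full subquivers. Call $P\subseteq B_0$ \emph{bad} if it is successor-closed and $\pi$ is not injective on some component of $\pi^{-1}(P)$. The set $B_0$ is bad. Let $d$ be the least size of a bad set. View $M$ as a representation of $B$, and compare the two sides of \eqref{eq:count} for a dimension vector $\e$ of $B$ with $|\e|=d$ and support $P$.

All arrows of $B$ act bijectively, so both sides vanish unless $P$ is successor-closed. If $P$ is successor-closed but not bad, then the subrepresentations in question lie in $\pi^{-1}(P)$. This is a direct sum of thin representations of $B$, hence nice, so the two sides agree.

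If $P$ is bad, then $\e$ is the indicator function of $P$, and $P$ is connected by minimality of $d$. The quiver Grassmannian is $X(\pi^{-1}(P)\to P)$. Each coordinate subrepresentation is a one-point stratum. A component of $\pi^{-1}(P)$ of degree greater than one gives a further stratum. It has positive Euler characteristic by Lemma \ref{l:lines}, because a finite covering is surjective on rational homology. So the left side of \eqref{eq:count} is strictly larger than the right side. Summing over $\e$ and using Lemma \ref{l:loc}, we get $\chi_d(M)>\nu_d(M)$ over $Q$.
\end{proof}

\subsection{Attaching trees}\label{ss:trees}

In this subsection and the next we make the following assumptions. The quiver $Q$ has no final cycle. The quiver $\Gamma$ is connected, has no oriented cycle, and equals its core. The closure $\pi:\Gamma\to B$ is not a covering.

Every vertex of $B$ then has valency at least two. Some vertex has valency at least three, since otherwise $\pi$ would be a covering. The map $\pi$ extends to a covering $\widehat\Gamma\to\widehat B$ of coverings of $Q$, so walks in $\widehat B$ lift uniquely to $\widehat\Gamma$ from either end.

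Call a vertex of $Q$ \emph{deep} if arbitrarily long paths start at it, and \emph{shallow} otherwise. We use the same words for vertices lying over it. Successors of shallow vertices are shallow, and vertices on oriented cycles are deep. A \emph{root} is a vertex of $B$ which is either a source of $B$, or is deep and has at least two outgoing arrows in $B$. Let $R$ be the set of roots. Note that every root has at least two outgoing arrows in $B$.

\begin{lem}\label{l:comb}
\leavevmode
\begin{enumerate}
\item Every vertex of $B$ is reached by a path in $B$ from a root.
\item Given two arrows or inverse arrows $\epsilon,\epsilon'$ of $B$, some reduced walk in $B$ begins with $\epsilon$ and ends with $\epsilon'$.
\item Let $L\ge0$, and let $q_1,\dots,q_k$ be deep vertices of $\widehat B$, not necessarily distinct. For large $n$ there are paths $w_i$ of length $n$ in $\widehat B$, from $q_i$ to deep vertices, such that no path of length $n-L$ occurs twice in $w_1,\dots,w_k$ (in two of them, or at two positions in one).
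\end{enumerate}
\end{lem}
\begin{proof}
(1) Every vertex is reached from a strongly connected component of $B$ which no arrow enters. Such a component is either a source or consists of deep vertices. If it contained no root, it would be an oriented cycle which no arrow enters or leaves. It would then be all of $B$, which is excluded.

(2) This is well known, see \cite{KS}, and we recall the argument. The non-backtracking random walk on arrows and inverse arrows has a doubly stochastic transition matrix. So all states are recurrent, and accessibility is an equivalence relation. All states entering or leaving a given vertex of valency at least three are equivalent. Equivalence propagates through the vertices of valency two, and $B$ is connected.

(3) It suffices to choose the paths in $Q$ and lift them. From a deep vertex one can reach a strongly connected component $D$ which contains an oriented cycle and leads to no other such component. By assumption $D$ is not a single cycle. So every path of length $|Q_0|$ in $D$ meets a vertex with two outgoing arrows in $D$. Hence the number of candidates for $w_i$ tends to infinity with $n$.

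On the other hand, at most $|Q_1|^L$ paths of length $n$ contain a given path of length $n-L$ at a given position. Likewise, at most $|Q_1|^L$ paths have equal subpaths of length $n-L$ at two given positions, since such a path is determined by the $L$ arrows outside the later occurrence. When the $w_i$ are chosen one at a time, the number of forbidden candidates is therefore bounded independently of $n$.
\end{proof}

For each $q\in B_0\setminus R$, choose the last arrow of a shortest path in $B$ from $R$ to $q$. Call these \emph{forest arrows}. For $q\in B_0$, let $p_q$ be the unique path of forest arrows from a root to $q$. It is trivial if $q\in R$. For $b\in B_1$ put
\[
\bar b=p_{s(b)}\,b .
\]
Call $b$ \emph{plain} if it is a forest arrow or if $t(b)$ is shallow, and \emph{marked} otherwise. The plain arrows contain no oriented cycle, and none of them ends at a root.

We now build finite connected quivers $\Gamma\subseteq Y\subseteq Z\subseteq S\subseteq\widehat\Gamma$. They all have core $\Gamma$, so none has an oriented cycle.

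\begin{construction}[Sources]\label{con:Y}
As $\pi$ is not a covering, there is an arrow of $\widehat\Gamma$ over $B$ which meets $\Gamma$ but does not belong to $\Gamma$. Consider reduced walks over $B$ which leave $\Gamma$ along this arrow. They branch repeatedly, so we can choose one for each $b\in B_1$ such that none is an initial segment of another. By Lemma \ref{l:comb}(2), we can prolong the walk indexed by $b$ until its image ends with $b^{-1}$, and then by $p_{s(b)}^{-1}$. Let $z_b$ be its endpoint, and adjoin all these walks to $\Gamma$.

Next, whenever a plain arrow ends at the image of a vertex already present, adjoin its lift ending at that vertex. This process terminates, because the plain arrows contain no oriented cycle. Call the result $Y$. For $b\in B_1$, let $O_b$ be the set of targets of the arrows of $Y$ over $b$. We have:
\begin{enumerate}
\item[(Y1)] The $z_b$ are distinct sources of valency one lying over roots, and the lift of $\bar b$ at $z_b$ lies in $Y$.
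\item[(Y2)] If $b$ is plain, then $O_b$ is the whole fiber of $Y$ over $t(b)$.
\item[(Y3)] $Y$ maps onto $B$, and $H_1(Y,\QQ)\to H_1(B,\QQ)$ is onto.
\end{enumerate}
For (Y1), note that the second step adds no arrow at $z_b$, since no plain arrow ends at a root.
\end{construction}

\begin{construction}[Markers]\label{con:Z}
Let $L$ be the maximal length of a path in $Y$. By Lemma \ref{l:comb}(3), choose paths $w_b$ of a common length $n>L$, starting at $t(b)$, for the marked arrows $b$. Obtain $Z$ from $Y$ by adjoining the lift of $w_b$ at each vertex of $O_b$, for each marked $b$. Let $E_b$ be the set of endpoints of these lifts.

The new arrows point away from $Y$, so a path ending in $Y$ lies in $Y$. The new vertices are deep. The $z_b$ are still sources of valency one, since they lie on none of the adjoined paths.
\end{construction}

\begin{lem}\label{l:marker}
Every path in $Z$ over $w_b$ starts in $O_b$. The sets $E_b$ are pairwise disjoint, and consist of sinks of $Z$ lying outside $Y$.
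\end{lem}
\begin{proof}
Let $\gamma$ be a path in $Z$ over $w_b$, with endpoint $x$. Since $n>L$, we have $x\notin Y$. Let $\gamma'$ be any adjoined path through $x$, say over $w_{b'}$. Both paths contain the unique shortest walk from $Y$ to $x$. That walk has length at least $n-L$, because at most $L$ arrows of $\gamma$ lie in $Y$. By the choice of the $w_b$, it follows that $b'=b$ and that $\gamma'$ ends at $x$. Hence $\gamma=\gamma'$. As $\gamma'$ was arbitrary, all assertions follow.
\end{proof}

We define \emph{test paths} in $\widehat B$, grouped into classes. Each class has a \emph{leader} and a \emph{region}.
\begin{itemize}
\item For each shallow $q\in B_0\setminus R$, there is the class $\{\bar b\mid b\in B_1,\ t(b)=q\}$. Its leader is $p_q$, and its region is the fiber of $Y$ over $q$.
\item For each marked arrow $b$, there is the class $\{\bar b\,w_b,\ p_{t(b)}w_b\}$. Its leader is $\bar b\,w_b$, and its region is $E_b$.
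\end{itemize}
The regions are pairwise disjoint and contain no $z_b$. Every path in $Z$ over a test path ends in the corresponding region.

\begin{construction}[Tags]\label{con:S}
Let $N$ be the maximal length of a path in $Z$. Call a path in $\widehat B$ \emph{tagged} if it starts at a root, has length between $1$ and $N$, and has no test path as an initial segment. For each arrow $a$ of $\widehat B$ starting at a root, choose an arrow $a^*\neq a$ of $B$ with the same source. Obtain $S$ from $Z$ by adjoining, for each tagged path $p$ with first arrow $a$, the lift of $p$ starting at $z_{a^*}$. Let $\tau(p)$ be the endpoint of this lift.

The only arrow of $Z$ at $z_{a^*}$ lies over $a^*$, so the lift leaves $Z$ at once. Nontrivial initial segments of tagged paths are tagged. Hence $\tau$ is a bijection from the set of tagged paths to $S_0\setminus Z_0$, and
\begin{equation}\label{eq:tags}
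\text{the paths of $S$ ending at $\tau(p)$ are the terminal segments of the adjoined lift of $p$.}
\end{equation}
In particular, paths in $S$ have length at most $N$. The $z_b$ are sources of $S$, and each $E_b$ consists of sinks of $S$.
\end{construction}

\subsection{Minimal subrepresentations}

We write $S$ also for the $\FF_1$-representation of $Q$ that it defines. \emph{Graded} will mean graded by the image of $S$ in $\widehat B$.

\begin{mydef}
A \emph{frame} is a family $v=(v_r)_{r\in R}$, where $v_r\in S_\CC$ is supported on the vertices of $Z$ over $r$ and is nonzero at every $z_b$ over $r$. For a path $p$ in $\widehat B$ starting at a root $r$, put $v_p=v_r\cdot p$. The frame is \emph{balanced} if $v_u\in\CC v_\ell$ whenever $u$ is a test path in a class with leader $\ell$.
\end{mydef}

Let $\mathcal P$ consist of the trivial paths at the roots, the leaders, and the tagged paths. Put $d=|\mathcal P|$, and let $V(v)$ be the span of the $v_p$ with $p\in\mathcal P$.

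\begin{lem}\label{l:frames}
\leavevmode
\begin{enumerate}
\item For every frame $v$ we have $\dim V(v)=d$. Moreover, $V(v)$ is a subrepresentation if and only if $v$ is balanced.
\item Let $V$ be a graded subrepresentation of $S_\CC$ on which none of the coordinates $z_b$ vanishes identically. Then $V$ contains a frame.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:tags}, for a tagged path $p$ and any path $p'$ starting at a root,
\begin{equation}\label{eq:delta}
v_{p'}(\tau(p))\ne0\iff p'=p.
\end{equation}
So if $u$ is a test path, then $v_u$ is supported on $Z$, and hence on the region of its class. If $\ell$ is a leader, then $\ell=\bar b$ or $\ell=\bar b w_b$ for some $b$, and $v_\ell$ is nonzero at $z_b\cdot\ell$.

Consider a linear combination of the $v_p$, $p\in\mathcal P$. Its values on $S_0\setminus Z_0$ determine the coefficients of the tagged paths. Its values at the sources $z_b$ determine those of the trivial paths. Its values on the regions then determine those of the leaders. Thus the $v_p$ are independent. The same reasoning shows that if $u$ is a test path with leader $\ell$, then $v_u\in V(v)$ forces $v_u\in\CC v_\ell$. So $v$ is balanced if $V(v)$ is a subrepresentation.

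Conversely, let $v$ be balanced. We claim that the span $W$ of the $v_\ell$, for $\ell$ a leader, is a subrepresentation. If $\ell=\bar bw_b$, then $v_\ell$ is supported on sinks. Let $\ell=p_q$ with $q$ shallow and not a root. An arrow of $S$ starting in the region of $\ell$ belongs to $Z$ and ends at a shallow vertex, so it belongs to $Y$. It therefore lies over an arrow $a$ of $B$. Since $t(a)$ is shallow and not a root, $\bar a$ is a test path, and $v_\ell\cdot a=v_{\bar a}\in W$. This proves the claim.

Now let $p$ be any path starting at a root. If $p$ begins with a test path, then $v_p\in W$. If $p$ is longer than $N$, then $v_p=0$. Otherwise $p\in\mathcal P$. So $V(v)$ is the subrepresentation generated by $v$.

(2) For each root $r$, choose $v_r\in V$ supported over $r$ and nonzero at all $z_b$ over $r$. Define $v_p$ as before. Consider the matrix $\big(v_{p'}(\tau(p))\big)$, indexed by the tagged paths ending at a given root $r$. By \eqref{eq:tags}, an entry vanishes unless $p'$ is a terminal segment of $p$, and the diagonal entries are nonzero. So the matrix is invertible. Subtracting a combination of these $v_{p'}$ from $v_r$, we obtain a vector of $V$ supported on $Z$. Its values at the sources are those of $v_r$.
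\end{proof}

\begin{pro}\label{p:G}
Let $\mathcal G$ be the variety of $d$-dimensional graded subrepresentations of $S_\CC$ on which none of the coordinates $z_b$ vanishes identically. Then $\chi(\mathcal G)>0$, and $\mathcal G$ contains no coordinate subrepresentation.
\end{pro}
\begin{proof}
By Lemma \ref{l:frames}, the points of $\mathcal G$ are the $V(v)$ with $v$ balanced. Moreover, any frame $v$ contained in $V\in\mathcal G$ satisfies $V(v)=V$, and so is balanced. At least two of the $z_b$ lie over a given root, and $V(v)$ projects onto a line in these coordinates. A coordinate subrepresentation in $\mathcal G$ would contain every $z_b$, so there is none.

Fix one of the $z_b$ over each root $r$. Call a frame \emph{normalized} if each $v_r$ equals $1$ at this vertex, and vanishes at $z_b\cdot\bar bw_b\in E_b$ for every marked $b$. By \eqref{eq:delta}, the frames contained in $V(v)$ are obtained by rescaling each $v_r$ and adding multiples of those $v_{\bar bw_b}$ which lie over $r$. Exactly one of them is normalized. Hence $v\mapsto V(v)$ is a bijective morphism from the variety of normalized balanced frames to $\mathcal G$.

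By Lemma \ref{l:marker}, for a test path $u'w_b$ we have $v_{u'w_b}=(v_{u'}|_{O_b})\cdot w_b$. Since paths ending in $Y$ lie in $Y$, whether $v$ is balanced depends only on its restriction to $Y$. So the variety of normalized balanced frames is the product of an affine space with the variety $\mathcal Y$ of those supported on $Y$. Thus $\chi(\mathcal G)=\chi(\mathcal Y)$.

Given a frame $v$ supported on $Y$, let $f:Y_0\to\CC$ agree with $v_{p_q}$ on the fiber over $q$, for each $q\in B_0$. By (Y1), $f$ vanishes identically on no fiber. Indexing the arrows over $b$ by their targets, we have
\[
f_b^-=v_{\bar b}|_{O_b},\qquad f_b^+=v_{p_{t(b)}}|_{O_b}.
\]
The first vector is nonzero by (Y1). The second is nonzero for plain $b$, by (Y2). The two are equal if $b$ is a forest arrow. If $t(b)$ is shallow, their linear dependence is the balancing condition for $\bar b$. If $b$ is marked, it is the balancing condition for $p_{t(b)}w_b$. Hence $v$ is balanced if and only if $[f]\in X(Y\to B)$.

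Conversely, let $[f]\in X(Y\to B)$ be nonzero at every $z_b$. Its restrictions to the fibers over the roots, suitably scaled, form a unique normalized frame $v$. By (Y1), (Y2) and induction along the forest arrows, $f$ is a nonzero multiple of $v_{p_q}$ on the fiber over each $q$. So $v\mapsto[f]$ is a bijective morphism from $\mathcal Y$ to the union of the strata $X_\Sigma$ for which $\Sigma$ contains every $z_b$. By Lemma \ref{l:lines} and (Y3),
\[
\chi(\mathcal G)=\chi(\mathcal Y)\ge\chi(X_{Y_0})>0.\qedhere
\]
\end{proof}

\subsection{The converse to the counting formula}

\begin{mythm}\label{t:main}
Suppose that $Q$ has no final cycle, or has no initial cycle, or is a pseudotree. An indecomposable nilpotent $\FF_1$-representation $M$ of $Q$ has finite nice length if and only if every indecomposable $\FF_1$-representation of $Q$ with the same core is nice.
\end{mythm}

Theorem B follows, because $Q'$ has no final cycle and enlarging $Q$ does not change $\nice(M)$.

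\begin{proof}
If $\nice(M)<\infty$, apply Corollary \ref{c:core} and Lemma \ref{l:loc}. Suppose that $\nice(M)=\infty$. By Corollary \ref{c:core}, the core is nonempty and we may assume that $\Gamma$ equals its core. The closure $\pi:\Gamma\to B$ is a proper fold. If it is a covering, then $M$ itself is not nice, by Proposition \ref{p:cover}. This settles the case of a pseudotree, since then $\pi_1(B)$ is cyclic, so that $B$ is of type $\tilde{\mathbb A}$ and $\pi$ is a covering.

Reversing all arrows preserves nice length. It also preserves niceness, by taking annihilators and complements of subrepresentations. We may therefore assume that $Q$ has no final cycle and that $\pi$ is not a covering. These are the assumptions of Subsection \ref{ss:trees}.

For $J\subseteq B_1$, let $S_J\le S$ be obtained by deleting the sources $z_b$ with $b\in J$. The subrepresentations of $(S_J)_\CC$ are those of $S_\CC$ on which these coordinates vanish. The image of $S$ in $\widehat B$ has core $B$, so it has finite nice length by Corollary \ref{c:core}. By Lemma \ref{l:loc}, we may compute $\chi_d(S_J)$ using graded subrepresentations only. Inclusion--exclusion and Proposition \ref{p:G} now give
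\[
\sum_{J\subseteq B_1}(-1)^{|J|}\chi_d(S_J)=\chi(\mathcal G)>0,\qquad\sum_{J\subseteq B_1}(-1)^{|J|}\nu_d(S_J)=0.
\]
So some $S_J$ is not nice. One component of $S_J$ has core $\Gamma$, and the others are trees, which are nice. As direct sums of nice representations are nice, the component with core $\Gamma$ is not nice.
\end{proof}

\begin{cor}\label{c:groups}
Let $H\le F$ be finitely generated free groups. Then $H$ is pro-$p$ closed in $F$ for every prime $p$ if and only if every connected winding $\Gamma\to Q$ with $(\pi_1(Q),\pi_1(\Gamma))\cong(F,H)$ is nice.
\end{cor}
\begin{proof}
One direction follows from Theorem \ref{t:class}. For the other, realize $F$ by a generalized Kronecker quiver, and $H$ by a finite connected subquiver of the corresponding covering. Then apply Theorems \ref{t:main} and \ref{t:class}.
\end{proof}

\subsection{Examples}

The first example shows that condition (2) of Theorem B cannot be replaced by the niceness of $M$ alone.

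\begin{myeg}\label{ex:accident}
Let $\alpha,\beta$ be the loops of $\wild_2$. Let $\Gamma$ have vertices $1,2,3,4$ and arrows
\[
1\xrightarrow{\alpha}2\xrightarrow{\alpha}3\xrightarrow{\alpha}4,\qquad 1\xrightarrow{\beta}2\xrightarrow{\beta}4.
\]
The image of $H_1(\Gamma,\ZZ)$ contains $\alpha-\beta$ and $2\alpha-\beta$. So $\Gamma\to\wild_2$ is a proper dense fold, and $\nice(M)=\infty$. However, $\alpha$ acts as a single Jordan block, so every subrepresentation of $M_\CC$ is coordinate and $M$ is nice. By Theorem \ref{t:main}, attaching suitable trees gives a representation of $\wild_2$ which is not nice.
\end{myeg}

Over an acyclic quiver there are no marked arrows, and the extra subrepresentation can often be seen directly.

\begin{myeg}
Let $Q$ be the Kronecker quiver with three arrows $\alpha,\beta,\gamma$. Take sources $x_1,\dots,x_4$ and sinks $y_1,\dots,y_4$, with
\[
x_i\cdot\gamma=y_i,\qquad x_i\cdot\alpha=y_{i+1}\ \ (i\le3),\qquad x_1\cdot\beta=y_2,\qquad x_2\cdot\beta=y_4.
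\]
Attach three leaves, with $z_1\cdot\alpha=y_1$, $z_2\cdot\beta=y_1$ and $z_3\cdot\beta=y_3$. A point of $\Gr_{(1,1)}$ is a line $\CC v$ whose three images span a line. If $v\cdot\gamma=0$, then $v\in\langle z_1,z_2\rangle$ or $v\in\langle z_2,z_3\rangle$, which gives two projective lines meeting in a point. Otherwise $v\cdot\alpha=\lambda\, v\cdot\gamma$ and $v\cdot\beta=\mu\, v\cdot\gamma$, and the equations reduce to $\mu=\lambda^2$ and $\lambda^3=\lambda^4$. The solution $\lambda=0$ is $v=x_4$, and the solution $\lambda=1$ is the sum of all seven sources. So the Euler characteristic is $5$, while there are $4$ coordinate subrepresentations.
\end{myeg}

Nilpotency cannot be dropped from Theorem B, however the quiver is enlarged.

\begin{myeg}\label{ex:nonnil}
Let $\Gamma\to\wild_2$ have two vertices $x,y$, with $x\cdot\alpha=x$, $x\cdot\beta=y$ and $y\cdot\beta=x$. Its cycles map to $\alpha$ and $2\beta$, so $\nice(M)=\infty$. Let $M'$ be any representation with core $\Gamma$, over any quiver containing $\wild_2$. Let $A\le M'$ consist of the vertices with no path to $x$, and let $A'\le M'$ be generated by $x$.

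If a subrepresentation $V$ of $M'_\CC$ is not contained in $A_\CC$, then it contains a vector which is nonzero at $x$. A high power of $\alpha$ kills every other vertex, so $V\supseteq A'_\CC$. Each quiver Grassmannian of $M'$ is therefore the disjoint union of one for $A$ and one for $M'/A'$. Both of these have forests as coefficient quivers, so $M'$ is nice.
\end{myeg}

The absence of final cycles was used only to find the paths $w_b$ in Lemma \ref{l:comb}(3). We have not been able to dispense with it in general.

\begin{question}\label{q:open}
Does Theorem \ref{t:main} hold for quivers which have both an initial and a final cycle and are not pseudotrees?
\end{question}

\end{document}
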